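# Covering gonality of Hurwitz spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** Let $G$ be a finite group generated by a conjugacy class $\mathfrak c$, and put $N=|\mathfrak c|$. The *Hurwitz space* $H=H_b(G,\mathfrak c)$ parametrizes connected $G$-covers of the line with $b\ge4$ ordered branch points and inertia in $\mathfrak c$. It is the finite étale cover of $M_{0,b}$ with fiber
$$\{(g_1,\dots,g_b)\in\mathfrak c^b:\ g_1\cdots g_b=1,\ \langle g_1,\dots,g_b\rangle=G\}/\text{conjugation}.$$
If $G$ is cyclic, $H$ is empty or equal to $M_{0,b}$. We show that in every other case $H$ moves away from rationality as $b$ grows.

The *covering gonality* of a variety is the least $c$ such that its very general point lies on a curve whose normalization has gonality at most $c$. It equals $1$ exactly for uniruled varieties, and it is a lower bound for the degree of irrationality.

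Chapter 1 derives an inequality for families of branched covers from the Hodge index theorem. Chapter 2 uses it to bound from below the genus of a curve through a very general point of $H$. Chapter 3 uses it again to bound the same genus from above in terms of the gonality. Comparing the two bounds gives the following.

**1.2. Theorem.** *Suppose that $G$ is not cyclic. Then every irreducible component of $H_b(G,\mathfrak c)$ has covering gonality at least*
$$\frac{b}{16N^{10}}.$$

In particular, take transpositions in $S_k$, $k\ge3$. The covering gonality of the Hurwitz scheme of simple covers of degree $k$ and genus $g$, with ordered branch points, then grows at least linearly in $g$. The ordering cannot be dropped from this statement: for $k\le5$ the unordered spaces are unirational in every genus [AC].

For curves lying over rational or elliptic curves of $M_{0,b}$ there is a quadratic bound.

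**1.3. Theorem.** *Suppose that $G$ is not cyclic, has exponent $E$, and that $b\ge120EN^4$. Let $B\subset M_{0,b}$ be an irreducible curve of geometric genus at most one through a very general point. Then every component of the preimage of $B$ in $H$ has degree at least $b^2/(3600EN^{14})$ over $B$.*

**1.4.** The problem of estimating measures of irrationality of moduli spaces was raised in [BDELU, §4]. Upper bounds for moduli of K3 surfaces are given in [ABL]. Lower bounds for gonality are known in towers of covers of a fixed curve [EHK]; there the group grows, whereas here the group is fixed and the dimension grows.

The closest earlier work is that of Farkas and Mullane [FM]. They prove that the canonical class of the stack of simple admissible covers with ordered branch points is big for $g\ge2$, $k\ge3$, and that its coarse space is of general type for $k=3$. General type excludes only rational and elliptic covering curves. We are not aware of a published lower bound for the covering gonality of Hurwitz spaces that tends to infinity with $b$.

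Several ideas used below are classical. Proposition 3.2 is the Hodge index theorem in the language of reduction graphs, as in [Z]. Inequalities between boundary classes on Hurwitz spaces are studied in [S]. Counting coincidences of conjugate points is the idea behind the Castelnuovo–Severi inequality. That inequality cannot distinguish two covers with the same branch points, and Section 6 supplies a substitute.

We do not treat unordered branch points, and we do not determine the true growth of the covering gonality. The obvious upper bound is $N^b$.

**1.5. Notations.** We work over $\mathbb C$. Put $M=M_{0,b}$, and let $\overline M$ be its stable compactification. Let $\delta=\sum_{2\le j\le b/2}\delta_j$ be the boundary, and let $\psi_1,\dots,\psi_b$ be the cotangent classes. We use two standard facts.

(a) One has (see [KM])
$$\sum_i\psi_i=\sum_jw_j\delta_j,\qquad w_j=\frac{j(b-j)}{b-1},\qquad K_{\overline M}=\sum_i\psi_i-2\delta .$$

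(b) Each $\psi_i$ is the pullback of $\mathcal O(1)$ under a morphism $\overline M\to\mathbb P^{b-3}$ which is an open embedding on $M$ [K].

In Sections 4–6 the group $G$ is nontrivial and has trivial center, so that $N\ge3$. The general case is reduced to this one in 7.1.

# CHAPTER 1. The index inequality

## 2. Trees

**2.1.** By a *family* we mean a smooth connected projective curve $C$ with a non-constant map $C\to\overline M$ whose image meets $M$. Let $C^\circ$ be the preimage of $M$, and let $S=C-C^\circ$. We write $\psi_i$ also for the degree of this class on $C$, and we set
$$\Psi=\sum_i\psi_i,\qquad \Lambda=\deg_C\delta .$$
By 1.5(b), $\Psi>0$.

For $p\in C$ let $T_p$ be the dual tree of the stable curve over $p$. Each label $1,\dots,b$ sits on a vertex. An edge $e$ has *length* $\ell_e\in\mathbb Z_{\ge1}$, the local equation of the node being $xy=t^{\ell_e}$. The edge divides the labels into sets of sizes $j(e)$ and $b-j(e)$, with $2\le j(e)\le b/2$. By 1.5(a),
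$$\Lambda=\sum_p\sum_{e\in T_p}\ell_e,\qquad \Psi=\sum_p\Psi_p,\qquad \Psi_p:=\sum_{e\in T_p}\ell_e\,w_{j(e)} .$$

**2.2.** Over a point of $C^\circ$ near $p$, the sphere with its marked points $x_1,\dots,x_b$ carries disjoint vanishing circles, one for each edge of $T_p$. They cut it into *pieces* indexed by the vertices. The monodromy around $p$ is the product of the $\ell_e$-th powers of the Dehn twists along these circles.

Suppose that a circle encloses $x_1,\dots,x_j$. For a suitable system of loops, its twist conjugates $g_1,\dots,g_j$ by the product $g_1\cdots g_j$ and leaves the other $g_i$ unchanged.

**2.3. Central vertices.** In each $T_p$ choose a vertex $v_p$ such that every component of $T_p-v_p$ carries at most $b/2$ labels. Let $r_p$ be the number of edges at $v_p$, and let $n_p$ be the number of labels not on $v_p$.

Each of these $r_p$ edges cuts off at least two labels, and $w_j\ge j/2$ for $j\le b/2$. Hence
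$$r_p\le n_p/2\le\Psi_p. \tag{1}$$

## 3. Charged covers

**3.1.** A *charged cover* over a family $C$ consists of the following data, given over one point of $C^\circ$:

* a finite branched cover $Y$ of the sphere, possibly disconnected, unramified outside $x_1,\dots,x_b$;
* a real function $\gamma$ on the points $y\in Y$ lying over the $x_i$.

We require that the isomorphism class of $(Y,\gamma)$ be preserved by the monodromy of $C^\circ$. We also require that $\sum_y n_y\gamma(y)=0$ on every connected component of $Y$, where $n_y$ is the ramification index. Put
$$\|\gamma_i\|^2=\sum_{y\text{ over }x_i}n_y\gamma(y)^2 .$$

Transport $Y$ to a point near $p\in C$. We get a graph $T_p^Y$ over $T_p$. Its vertices are the components of the preimages of the pieces, and its edges are the components of the preimages of the vanishing circles. An edge $\varepsilon$ over $e$ has a degree $n_\varepsilon$. Each point $y$ lies on a vertex $v(y)$.

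For a real function $\varphi$ on the vertices of $T_p^Y$ set
$$\mathcal E_p(\varphi)=2\sum_y n_y\gamma(y)\,\varphi(v(y))-\sum_e\ \sum_{\varepsilon\text{ over }e}\frac{n_\varepsilon}{\ell_e}(\Delta_\varepsilon\varphi)^2,$$
where $\Delta_\varepsilon\varphi$ is the difference of the values of $\varphi$ at the ends of $\varepsilon$.

**3.2. Proposition.** *For any functions $\varphi_p$, almost all zero,*
$$\sum_p\mathcal E_p(\varphi_p)\le\sum_i\|\gamma_i\|^2\,\psi_i .$$

**Proof.** Both sides are additive over the components of $Y$, once the covers have been spread out over $C$ as follows.

The statement is compatible with finite base change. Indeed, at a point with ramification index $r$ all lengths are multiplied by $r$. If we use the function $r\varphi_p$ there, then $\mathcal E_p$ is also multiplied by $r$. So both sides are multiplied by the degree of the base change.

After a finite base change, $Y$ extends to a family of admissible covers $\mathcal Y$ of the stable family over $C$ ([HM, §4], [ACV]). We may assume that the components of $Y$ give the components of $\mathcal Y$, and that the points $y$ give sections. We now treat one component, so $\mathcal Y$ is an irreducible normal projective surface. Its fiber over $p$ is a reduced nodal curve with dual graph $T^Y_p$.

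The sections $y$ are disjoint and avoid the nodes. The section $x_i$ has self-intersection $-\psi_i$ and pulls back to $\sum n_yy$. Therefore $y^2=-\psi_i/n_y$.

The node $\varepsilon$ has equation $\xi\eta=t^{\ell_e/n_\varepsilon}$. So it contributes $n_\varepsilon/\ell_e$ to the intersection number of the two components through it.

Let $Z_v$ be the component of a fiber corresponding to a vertex $v$. Put
$$D=\sum_yn_y\gamma(y)\,y,\qquad V=\sum_p\sum_v\varphi_p(v)Z_v .$$
The preceding formulas give
$$D^2=-\sum_i\|\gamma_i\|^2\psi_i,\qquad 2D\cdot V+V^2=\sum_p\mathcal E_p(\varphi_p).$$
The divisor $D+V$ has degree zero on a fiber. By the Hodge index theorem, $(D+V)^2\le0$. $\square$

**3.3. Traps.** A *pointed cover* is a cover $Y$ as above together with an unramified point $y_i$ over each $x_i$. Again its isomorphism class must be preserved by the monodromy. Let $Y_i$ be the component of $Y$ containing $y_i$.

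We call $p\in C$ a *trap* if the following hold.

(i) The central vertex $v_p$ carries at least $b/2$ labels.

(ii) There is a union $U$ of components of the preimage of its piece such that, for every label $i$ on $v_p$,
$$y_i\in U\quad\text{and}\quad \deg(U\cap Y_i)<\deg Y_i .$$

At a trap $r_p\ge1$, since otherwise the piece is the whole sphere and (ii) is impossible.

**3.4. Corollary.** *For a pointed cover of degree $d$,*
$$\sum_{p\ \mathrm{a\ trap}}\frac1{r_p}\le\frac{4d^3\,\Psi}{b^2}.$$

**Proof.** On the fiber over $x_i$ put
$$\gamma=\mathbf 1_{\{y_i\}}-\frac{\mathbf 1_{Y_i}}{\deg Y_i}.$$
This is a charge, and $\|\gamma_i\|^2\le1$.

At a trap, let $\varphi_p$ equal $\lambda>0$ on the vertices belonging to $U$, and $0$ elsewhere. For a label $i$ on $v_p$, the points of $U$ over $x_i$ have total charge
$$1-\frac{\deg(U\cap Y_i)}{\deg Y_i}\ge\frac1d .$$
The edges leaving $U$ lie over the $r_p$ edges at $v_p$. Over each of these their total degree is at most $d$, and all lengths are at least $1$. Hence
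$$\mathcal E_p(\varphi_p)\ge\frac{\lambda b}d-\lambda^2d\,r_p .$$
For $\lambda=b/(2d^2r_p)$ the right side is $b^2/(4d^3r_p)$. Now apply 3.2. $\square$

# CHAPTER 2. Lower bound for the genus

## 4. Collisions of two branch points

**4.1.** Let $C$ be a family with a lift $C^\circ\to H$, and assume $b\ge5$. The conjugation action of $G$ on $\mathfrak c$ defines a connected cover $X$ of degree $N$.

This cover is pointed. A loop around $x_i$ has monodromy $g_i$, and it fixes the sheet $g_i\in\mathfrak c$. The resulting point over $x_i$ does not depend on the path used to define the loop.

Call an edge with $j(e)=2$ a *twig*. Its outer piece contains two branch points, with monodromies $g,h\in\mathfrak c$. The twig is *commuting* if $gh=hg$. We write
$$\Lambda=\Lambda_c+\Lambda_n+\Lambda_3 ,$$
the three terms being the total lengths of the commuting twigs, the non-commuting twigs, and the edges with $j(e)\ge3$.

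**4.2. Lemma.** *There is a positive semidefinite, conjugation invariant matrix $P(g,h)$, $g,h\in\mathfrak c$, with zero row sums and constant diagonal $P_0>0$, such that*
$$P(g,h)\ge N^{-4}P_0\quad\text{whenever }gh=hg .$$

**Proof.** Join two elements of $\mathfrak c$ by an edge if they do not commute. We claim that this graph is connected. Conjugation by $g\in\mathfrak c$ is an automorphism of the graph. It preserves the component of $g$ and fixes the other components pointwise. Thus every component is stable under $G$, and so equals $\mathfrak c$.

Let $L$ be the Laplacian of the graph, and let $\Pi$ be the orthogonal projector onto functions with sum zero. Let $u$ be such a function of norm $1$. It has a value of modulus at least $N^{-1/2}$, and a value of the opposite sign. The corresponding vertices are joined by a path with fewer than $N$ edges. By the Cauchy–Schwarz inequality, $(Lu,u)\ge N^{-2}$.

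Therefore $P=L-N^{-2}\Pi$ is positive semidefinite. Its diagonal is constant, with $0<P_0<N$. For distinct commuting $g,h$ we have $P(g,h)=N^{-3}$. $\square$

**4.3. Proposition.** $\quad\Psi\ge2(1+N^{-4})\Lambda_c$.

**Proof.** Let $A$ be the positive semidefinite square root of $P$. It is conjugation invariant and has zero row sums.

Give the sheet $\omega\in\mathfrak c$ of $X$ over $x_i$ the charge $A(g_i,\omega)$. By invariance of $A$, this is constant on the cycles of $g_i$ and independent of all choices. We obtain a charged cover with $\|\gamma_i\|^2=P_0$.

Consider a commuting twig of length $\ell$ with monodromies $g,h$. The vertices over its outer vertex are the orbits of $\langle g,h\rangle$ on $\mathfrak c$. Since $g$ and $h$ commute, the function
$$a(\omega)=A(g,\omega)+A(h,\omega)$$
is constant on these orbits. Let $\varphi_p$ equal $\ell a$ on these vertices, for every commuting twig, and let it be zero elsewhere.

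The contribution of this twig to $\mathcal E_p(\varphi_p)$ is
$$2\ell\sum_\omega a(\omega)^2-\ell\sum_\omega a(\omega)^2=2\ell\,(P_0+P(g,h))\ge2\ell P_0(1+N^{-4}).$$
By 3.2, the sum of these contributions is at most $P_0\Psi$. $\square$

**4.4. Lemma.** *Call $p$ exceptional if $T_p$ has exactly one edge, and this edge is a non-commuting twig of length $1$. The number of exceptional points is at most $4N^3\Psi/b^2$.*

**Proof.** Let $p$ be exceptional. We may assume that the twig carries $g_1,g_2$. The monodromy around $p$ conjugates these two elements by $g_1g_2$ and fixes the others. It changes $g_1$, because $g_1$ and $g_2$ do not commute.

On the other hand, the monodromy preserves the point of $H$. Hence its effect on the tuple is simultaneous conjugation by some $z\in G$. This element is not $1$, and it commutes with $g_3,\dots,g_b$.

The central vertex carries the labels $3,\dots,b$, and its piece has monodromy group $\langle g_3,\dots,g_b\rangle$. The set
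$$U=\{\omega\in\mathfrak c:\ z\omega=\omega z\}$$
is stable under this group and contains $g_3,\dots,g_b$. It is a proper subset of $\mathfrak c$, because $G$ has trivial center.

So $p$ is a trap for $X$, with $r_p=1$. The lemma follows from 3.4. $\square$

## 5. Moving curves

**5.1. Lemma.** *There is a countable union $\Sigma\subset H$ of closed nowhere dense subvarieties with the following property. If $C$ is the smooth projective model of an irreducible curve in $H$ not contained in $\Sigma$, then*
$$2g(C)-2+|S|\ge\Psi-\Lambda .$$

**Proof.** The irreducible curves in $H$ are parametrized by countably many irreducible varieties $T$. By stratifying, we may arrange three things over each $T$:

* the smooth models form a smooth projective family $\mathcal C\to T$, with $T$ smooth;
* there is a morphism $F:\mathcal C\to\overline M$;
* the reduced preimage $\mathcal S$ of the boundary is finite étale over $T$.

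Then $g(C)$, $|S|$, $\Psi$ and $\Lambda$ are constant on $T$. Let $\Sigma$ be the union of the closures of the images in $H$ of those families for which $F$ is not dominant.

For any other family it suffices to prove the inequality for one member. We may therefore replace $T$ by a smooth locally closed subvariety over which $F$ is dominant and generically finite. Pullback of logarithmic top forms gives a nonzero map
$$F^*\mathcal O(K_{\overline M}+\delta)\to\mathcal O(K_{\mathcal C}+\mathcal S).$$
Restrict it to a general fiber and compare degrees, using 1.5(a). $\square$

We call such a curve $C$ *moving*.

**5.2. Proposition.** *If $b\ge10N^4$ and $C$ is moving, then*
$$2g(C)-2\ge\frac{\Psi}{15N^4}.$$

**Proof.** Put $\eta=N^{-4}$, and let $x$ be the number of exceptional points.

Let $p\in S$ be non-exceptional. Then $T_p$ has a commuting twig, or an edge with $j(e)\ge3$, or non-commuting twigs of total length at least $2$. Hence
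$$|S|\le\Lambda_c+\tfrac12\Lambda_n+\Lambda_3+x .$$
By 5.1,
$$2g(C)-2\ge\Psi-2\Lambda_c-\tfrac32\Lambda_n-2\Lambda_3-x .$$

Since $b\ge17$, we have $\frac45w_2\ge\frac32$, and $\frac45w_j\ge2$ for $3\le j\le b/2$. It follows that
$$\tfrac32\Lambda_n+2\Lambda_3\le\tfrac45(\Psi-w_2\Lambda_c).$$
Substituting $w_2=2-\frac2{b-1}$ and then using 4.3, we get
$$2g(C)-2+x\ \ge\ \frac15\Big(\Psi-2\Lambda_c\Big(1+\frac4{b-1}\Big)\Big)\ \ge\ \frac\Psi5\cdot\frac{\eta-\frac4{b-1}}{1+\eta}.$$

Here $\frac4{b-1}\le\eta/2$ and $\eta\le1/81$, so the right side is at least $\eta\Psi/11$. By 4.4,
$$x\le\frac{4N^3\Psi}{100N^8}\le\frac{\eta\Psi}{75}.$$
Finally, $\frac1{11}-\frac1{75}>\frac1{15}$. $\square$

# CHAPTER 3. Upper bound for the genus

## 6. Conjugate covers

**6.1.** Let $C$ be the smooth projective model of an irreducible curve in $H$. Suppose that its map to $\overline M$ factors as
$$C\longrightarrow C'\longrightarrow\overline M ,$$
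where $C'$ is a smooth projective curve and the first map has degree $m$. Let $e_p$ be the ramification index of $C\to C'$ at $p$. All trees and degrees below refer to $C$.

Call $p$ *good* if $n_p\le b/2$, and *bad* otherwise. By (1), a bad point has $\Psi_p>b/4$. Hence
$$\#\{\text{bad points}\}\le4\Psi/b. \tag{2}$$

Two points of a fiber of $C\to C'$ give two covers with the same branch points. Near a ramification point, these covers agree over the whole central piece. The next proposition says that this cannot happen often.

**6.2. Proposition.** *We have*
$$\sum_{p\ \mathrm{good},\ e_p>1}\frac{e_p-1}{r_p}\le\frac{4N^6(m-1)\Psi}{b^2},$$
*and $r_p\ge1$ in every term.*

**Proof.** Let $\Gamma$ be the normalization of $C\times_{C'}C$ with the diagonal component removed. It has degree $m-1$ over $C$ under the first projection. Its components are families, and their invariants $\Psi$ add up to $(m-1)\Psi$.

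The two projections give two lifts of $\Gamma^\circ\to M$ to $H$. They are different on every component of $\Gamma$, because $C$ maps birationally onto its image in $H$. Since $H\to M$ is étale, they are different at every point of $\Gamma^\circ$.

So at each point of $\Gamma^\circ$ we have two non-conjugate surjections $\rho,\rho'$ from the fundamental group of the punctured sphere onto $G$. Let $Y$ be the cover of degree $N^2$ defined by the action of $(\rho,\rho')$ on $\mathfrak c\times\mathfrak c$. It is pointed by the sheets $y_i=(g_i,g_i')$.

Let $p$ be good, with $e_p>1$. Choose a coordinate $t$ at $p$ such that $t^{e_p}$ is a coordinate on $C'$. For each $\zeta\ne1$ with $\zeta^{e_p}=1$, the branch $(t,\zeta t)$ defines a point $q\in\Gamma$. The first projection is unramified at $q$. Therefore $T_q=T_p$, with the same lengths, and we take $v_q=v_p$. We claim that $q$ is a trap for $Y$.

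An arc from $t$ to $\zeta t$ projects to a loop in $C'$ around the image of $p$. Hence, near $q$, the class of $\rho'$ is obtained from the class of $\rho$ by a power of the local monodromy of $C'$. This is a product of twists along the vanishing circles, and it can be represented by a diffeomorphism equal to the identity on the piece of $v_p$.

Take the base point in this piece. After conjugating $\rho'$, we may then assume that $\rho$ and $\rho'$ agree on its fundamental group. Consequently the diagonal $U\subset\mathfrak c\times\mathfrak c$ is stable under the monodromy of the piece. It contains $y_i$ for every label $i$ on $v_p$.

It remains to show that the orbit of such a $y_i$ under the whole fundamental group is not contained in $U$. Suppose that it is. The orbit projects onto $\mathfrak c$, since $\rho$ is surjective, so it equals $U$. Then $\rho(a)$ and $\rho'(a)$ act on $\mathfrak c$ in the same way for every loop $a$. As $G$ has trivial center, this gives $\rho=\rho'$, a contradiction.

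Thus every good $p$ yields $e_p-1$ traps, each with $r_q=r_p$. In particular $r_p\ge1$. Now apply 3.4 with $d=N^2$ to each component of $\Gamma$, and add the results. $\square$

**6.3. Proposition.** *Let $C$ be the smooth projective model of an irreducible curve in $H$, and let $f:C\to\mathbb P^1$ have degree $c\ge1$. Then*
$$2g(C)-2\le(N^6+6)\,\frac{c\,\Psi}{b}.$$

**Proof.** Let $C'$ be the curve whose function field is generated by $f$ and the function field of the image of $C$ in $M$. We are in the situation of 6.1, and $m\le c$.

Choose $i$ with $\psi_i\le\Psi/b$, and consider the map $C\to\mathbb P^{b-3}$ of 1.5(b). Take affine coordinates with respect to a hyperplane not containing its image. Together with $f$, they generate $\mathbb C(C')$.

A general linear combination $u$ of these coordinates is non-constant and is a primitive element over $\mathbb C(f)$. Its degree on $C$ is at most $\psi_i$. So $(f,u)$ maps $C'$ birationally onto a curve in $\mathbb P^1\times\mathbb P^1$ of bidegree at most $(c/m,\psi_i/m)$. The genus formula on this surface gives
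$$m\,(2g(C')-2)\le\frac{2c\,\psi_i}{m}\le\frac{2c\,\Psi}b .$$

At a good point $r_p\le b/4$, by (1). Hence 6.2 gives
$$\sum_{p\text{ good}}(e_p-1)\le N^6(m-1)\frac\Psi b .$$
By (2), and since $e_p\le m$,
$$\sum_{p\text{ bad}}(e_p-1)\le4(m-1)\frac\Psi b .$$
The proposition follows from these three estimates and the Riemann–Hurwitz formula for $C\to C'$. $\square$

## 7. Proof of the theorems

**7.1. Reduction to trivial center.** Let $\bar G$ be the quotient of $G$ by its hypercenter, and let $\bar{\mathfrak c}$ be the image of $\mathfrak c$. Then $\bar G$ has trivial center.

Moreover $\bar G\ne1$. Otherwise $G$ would be nilpotent. Its abelianization is cyclic, because $G$ is generated by one class, so $G$ itself would be cyclic.

The map $H_b(G,\mathfrak c)\to H_b(\bar G,\bar{\mathfrak c})$ is finite étale over $M$. Passing from a curve to its image increases neither its gonality nor its degree over a curve in $M$. Passing from $G$ to $\bar G$ increases neither $N$ nor $E$. So we may assume that $G$ has trivial center.

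**7.2. Proof of 1.2.** If $b<10N^4$, the asserted bound is less than $1$. Otherwise, let $C$ be a moving curve of gonality $c$. By 5.2 and 6.3,
$$\frac\Psi{15N^4}\le2g(C)-2\le(N^6+6)\frac{c\,\Psi}b .$$
Since $\Psi>0$ and $N\ge3$,
$$c\ge\frac b{15N^4(N^6+6)}\ge\frac b{16N^{10}} .$$
Every curve through a point outside $\Sigma$ is moving, so the theorem follows. $\square$

**7.3. Proof of 1.3.** Let $C'$ be the smooth projective model of $B$. Let $C$ be that of a component of its preimage, of degree $m$ over $C'$. If $B$ passes through a point outside the image of $\Sigma$, then $C$ is moving.

By 2.2, the $E$-th power of a twist acts trivially on tuples. The twists along the vanishing circles at a given point commute with each other. Hence $e_p\le E$ for all $p$.

By (2), the bad points contribute at most $4E\Psi/b$ to $\sum(e_p-1)$. For the good ramified points, the Cauchy–Schwarz inequality, 6.2 and (1) give
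$$\Big(\sum(e_p-1)\Big)^2\le\sum\frac{e_p-1}{r_p}\cdot\sum(e_p-1)r_p\le\frac{4N^6m\Psi}{b^2}\cdot E\Psi .$$

Since $g(C')\le1$, we have $2g(C)-2\le\sum_p(e_p-1)$. Combining this with 5.2, we obtain
$$\frac1{15N^4}\le\frac{4E}b+\frac{2N^3\sqrt{mE}}b .$$
The first term on the right is at most $1/(30N^4)$. Therefore $mE\ge b^2/(3600N^{14})$. $\square$

**7.4. Corollary.** *Suppose that $G$ is not cyclic. Let $Z$ be an irreducible variety with a dominant rational map to a component of $H$, and with a dominant generically finite rational map of degree $c$ to a projective space. Then $c\ge b/(16N^{10})$.*

**Proof.** Take a very general point $z\in Z$ and a general line through its image in the projective space. The component through $z$ of the preimage of this line has gonality at most $c$. Its tangent direction at $z$ is general, so it is not contracted in $H$. Its image is a curve of gonality at most $c$ through a very general point of the given component. Now apply 1.2. $\square$

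Thus, for a fixed non-cyclic group, the covers and their individual branch points cannot be parametrized by free parameters and one algebraic function whose degree is bounded independently of $b$.
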